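\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\T}{\mathcal{T}}

\title{The Mean Efficiency of a Machine with Fluctuating Output:\\
Sharp Joint-Moment Bounds and the Attainable Frontier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begingroup
\leftskip=0.06\textwidth \rightskip=0.06\textwidth
\noindent\textbf{Abstract.}
Farih recently bounded the mean of the exergetic efficiency $\eta=W/(W+T_0S)$
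by two moments of the dissipation at fixed work $W$. We treat fluctuating work.
For non-negative $W$ and $S$ we find in closed form the exact range of
$\av\eta$ allowed by the two means and the covariance matrix. Farih's interval
is the case $\Var W=0$. We then turn to steady-state Markov networks, where $W$
and $S$ take both signs. With $\epsilon^2$ the relative variance of the work and
$\gamma=2k_BT_0/\av W$, every finite network obeys, over any observation window,
\[
\av\eta\;\le\;\frac{\epsilon^2}{\epsilon^2+\gamma}+4C^2\epsilon^2 ,
\]
where $C^2$ is explicit and at most logarithmic in $1/\epsilon$. The first term
is the Pietzonka--Barato--Seifert bound on the ratio of means, and it cannot be
lowered. The previous ceiling exceeds it by an amount of order one, set by the
variance of $T_0S/W$, and needs a covariance condition. Neither enters here.
As $\epsilon\to0$ at fixed $\epsilon^2/\gamma$, the efficiency distributions
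that networks can produce are exactly those with
$\av{\eta/(1-\eta)}\le\epsilon^2/\gamma$. The proofs rest on an extension of the
finite-time thermodynamic uncertainty relation to arbitrarily weighted
trajectories. It also shows that the $q$-quantile of the entropy production is
at least $2qk_B/\epsilon^2$ to leading order, so that rare trajectories cannot
pay the cost of precision.

\vspace{0.6em}
\noindent\textbf{keywords:} stochastic thermodynamics; efficiency fluctuations;
moment problem; thermodynamic uncertainty relation; martingales; molecular
machines.
\par\endgroup

\section*{1. Introduction}

A microscopic machine delivers a different amount of work, at a different cost,
each time it runs~\cite{Seifert}. Its efficiency is a ratio of random variables,
usually studied through large deviations~\cite{Verley} because the conventional
ratio has no moments~\cite{Polettini}. Farih~\cite{Farih} observed that the
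exergetic ratio $\eta=W/(W+T_0S)$ is bounded when the work $W$ and the entropy
production $S$ are non-negative. For fixed $W$ that paper proves the sharp bounds
\begin{equation}
\frac1{1+\alpha}\;\le\;\av\eta\;\le\;1-\frac{\alpha}{1+\alpha(1+\sigma^2)},
\label{eq:old}
\end{equation}
where $\alpha=T_0\av S/W$ and $\sigma^2$ is the relative variance of $S$.

For fluctuating work, Ref.~\cite{Farih} applies \eqref{eq:old} to the ratio
$R=T_0S/W$. Combining this with the thermodynamic uncertainty
relation~\cite{Barato,Gingrich,Horowitz}, and assuming $\Cov(R,W)\le0$, gives a
precision--efficiency ceiling. When all entropy production is counted, it reads
\begin{equation}
\av\eta\;\le\;\Phi=\eta_0+\frac{(1-\eta_0)^2\varsigma^2}{1+(1-\eta_0)\varsigma^2},
\qquad \eta_0=\frac{\epsilon^2}{\epsilon^2+\gamma}.
\label{eq:oldfrontier}
\end{equation}
Here $\epsilon^2$ and $\varsigma^2$ are the relative variances of $W$ and $R$,
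and $\gamma=2k_BT_0/\av W$. The number $\eta_0$ is the bound of Pietzonka, Barato
and Seifert on the ratio of means~\cite{PBS}.

Two problems are left open there. The moments of $R$ can diverge when the machine
sometimes delivers little work, and the bounds are then empty
(\cite{Farih}, Section~10.6). It is also unknown whether any dynamics comes close
to $\Phi$, which tends to $1$ as $\varsigma^2$ grows (\cite{Farih},
Section~10.4). This paper addresses both.

Our first result extends \eqref{eq:old} to the exact range of $\av\eta$ given
the means, variances and covariance of $W$ and $S$. It needs no moment of $R$.

Our second and principal result is that precise machines do not come close to
$\Phi$. Every steady-state Markov network satisfies
\[
\av\eta\;\le\;\eta_0+O(\epsilon^2)\qquad\text{at fixed }\eta_0,
\]
with an explicit constant that is independent of the network, the observation
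time, $\varsigma^2$ and $\Cov(R,W)$. At $\epsilon^2=\gamma=10^{-2}$, for example,
the new ceiling is below $0.540$. By comparison $\Phi$ is $2/3$ at
$\varsigma^2=1$ and $5/6$ at $\varsigma^2=4$, while explicit machines approach
$1/2$.

The ordinary uncertainty relation cannot give this. It constrains only $\av S$,
and so leaves room for a machine that is nearly reversible on most runs and
dissipates enormously on a few. We exclude such machines by proving an
uncertainty relation that holds for every weighting of the trajectories.

Section~2 sets out the assumptions, and Section~3 solves the joint moment
problem. Section~4 proves the weighted uncertainty relation, and Section~5
derives the ceiling from it. Section~6 compares these results with earlier work.
Section~7 constructs machines showing how sharp they are, and Section~8 discusses
their scope.

\section*{2. Setup}

\subsection*{2.1 Two settings}

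A machine in an environment at temperature $T_0$ delivers work $W$ and produces
entropy $S$. Both have positive means and finite variances. We write
\[
\alpha=\frac{T_0\av S}{\av W},\qquad
\epsilon^2=\frac{\Var W}{\av W^2},\qquad
\sigma^2=\frac{\Var S}{\av S^2},\qquad
\kappa=\frac{\Cov(W,S)}{\av W\av S},
\]
and
\[
\gamma=\frac{2k_BT_0}{\av W},\qquad \lambda=\frac{\epsilon^2}{\gamma},\qquad
\eta_0=\frac{\lambda}{1+\lambda}.
\]
Section~3 uses the first assumption below. Sections~4, 5 and~7 use the second.

\begin{assumption}[Non-negative budget]
\label{as:pos}
Almost surely $W\ge0$, $S\ge0$ and $W+T_0S>0$.
\end{assumption}

\begin{assumption}[Steady-state network]
\label{as:net}
The machine is a continuous-time Markov jump process with finitely many states
and directed edges. An edge $e$ leads from $e^-$ to $e^+$ at rate $k_e>0$ and is
paired with a reverse edge $\bar e$. The process starts in a stationary
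distribution $\pi>0$ and is observed on $[0,\T]$. With $n_e$ the number of jumps
along $e$ and $j_e=\pi(e^-)k_e$ the one-way flux,
\[
W=\sum_e d_en_e,\quad d_{\bar e}=-d_e,\qquad\quad
\frac{S}{k_B}=\Sigma=\sum_es_en_e,\quad s_e=\ln\frac{j_e}{j_{\bar e}} .
\]
\end{assumption}

\noindent
Parallel edges are allowed. We assume neither irreducibility nor any relation
between $\T$ and the relaxation times.

\subsection*{2.2 Efficiency when the signs fluctuate}

The two assumptions exclude each other. Under Assumption~\ref{as:net} the reverse
of a possible trajectory is possible, so $W$ and $S$ are each negative with
positive probability. Ref.~\cite{Farih} notes this for $S$. It applies equally to
$W$, so the non-negativity used in deriving \eqref{eq:oldfrontier} can hold only
approximately for such a network. We therefore define the efficiency on every
trajectory. With $W_+=\max(W,0)$,
\begin{equation}
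\eta=\frac{W_+}{W_++T_0S}\quad\text{if }S>0,\qquad\qquad
\eta=1\quad\text{if }S\le0 .
\label{eq:eta}
\end{equation}
Under Assumption~\ref{as:pos} this is $W/(W+T_0S)$. In general it gives full
credit to every run that produces no entropy, so our upper bounds also hold for
any less generous convention. One example is the convention of~\cite{Farih2},
once it is capped at $1$.

\section*{3. Two-sided bounds from the joint moments}

\subsection*{3.1 The bounds}

Put $x=W/\av W$ and $y=S/\av S$, so that $\eta=x/(x+\alpha y)$, and write
\[
a=\av{x^2}=1+\epsilon^2,\qquad b=\av{y^2}=1+\sigma^2,\qquad c=\av{xy}=1+\kappa .
\]
If $x=y$ almost surely then $\eta=1/(1+\alpha)$, and we set this case aside.
Then $D=\av{(x-y)^2}=a+b-2c$ is positive. Since
$ab-c^2=D+\epsilon^2\sigma^2-\kappa^2$, the number
\[
p=\frac{D}{ab-c^2}
\]
lies in $(0,1]$.

\begin{proposition}[Joint-moment bounds]
\label{prop:joint}
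Under Assumption~\ref{as:pos}, $\mathcal L\le\av\eta\le\mathcal U$, where
\begin{equation}
\mathcal L=\begin{cases}\dfrac1{a+\alpha c},& c\le a,\\[2ex]
\dfrac{p}{1+\alpha},&c\ge a,\end{cases}
\qquad\qquad
\mathcal U=\begin{cases}1-\dfrac{\alpha}{c+\alpha b},& c\le b,\\[2ex]
1-\dfrac{p\,\alpha}{1+\alpha},&c\ge b.\end{cases}
\label{eq:joint}
\end{equation}
\end{proposition}

\begin{proof}
The exchange $x\leftrightarrow y$, $\alpha\to1/\alpha$ sends $\eta$ to $1-\eta$
and $\mathcal U$ to $1-\mathcal L$, so it suffices to prove the upper bound. Let
$z=y/(x+\alpha y)$, so that $1-\eta=\alpha z$. By Cauchy--Schwarz,
\[
1=\av y^2\le\av z\,\av{y(x+\alpha y)}=\av z\,(c+\alpha b),
\]
which is the first branch.

For $c\ge b$ put $u=(c-b)/D\ge0$ and $\ell=y-u(x-y)$. Then
$\av{\ell^2}=b-(c-b)^2/D=1/p$. The function
\[
h(\xi)=(\xi+\alpha)^{-1/2}\,[1-u(\xi-1)]_+
\]
is convex on $[0,\infty)$, being a product of non-negative, non-increasing convex
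functions. It therefore lies above its tangent at $\xi=1$. Setting $\xi=x/y$ and
multiplying by $y$ gives
\[
\sqrt z\;\ell_+\;\ge\;h(1)\,y+h'(1)\,(x-y).
\]
This also holds at $y=0$, because $h'(1)<0$. The right-hand side has mean
$(1+\alpha)^{-1/2}$. Cauchy--Schwarz now gives
$(1+\alpha)^{-1}\le\av z\av{\ell^2}=\av z/p$, which is the second branch.
\end{proof}

\subsection*{3.2 The extremal laws}

\begin{proposition}[Both ends are sharp]
\label{prop:sharp}
Fix any feasible $(\alpha,a,b,c)$ with $D>0$. Over the laws satisfying
Assumption~\ref{as:pos} with these moments, $\sup\av\eta=\mathcal U$ and
$\inf\av\eta=\mathcal L$. The supremum is attained if $c<b$, and the infimum if
$c<a$.
\end{proposition}

\begin{proof}
By the same exchange we need only treat $\mathcal U$. For $t>0$ let $\zeta_t$
equal $-t$ with probability $1/(1+t^2)$, and $1/t$ otherwise. It has mean $0$ and
variance $1$, and tends to $0$ in probability as $t\to0$.

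\emph{(i) $c<b$.} Here $b>1$, since $b=1$ forces $c=1$. Put mass $1/b$ at
$(x,y)=(c,b)$ and the remaining mass on the half-line $y=0$, $x>0$. This
reproduces $\av y$, $\av{y^2}$ and $\av{xy}$. To reproduce $\av x$ and
$\av{x^2}$, the conditional mean and variance of $x$ on the half-line must be
\[
\mu=\frac{b-c}{b-1}>0,\qquad
V=\frac{ab-c^2}{b-1}-\mu^2=\frac{b\,(\epsilon^2\sigma^2-\kappa^2)}{\sigma^4}\ge0 .
\]
The choice $x=\mu+\sqrt V\zeta_t$ with $t$ small achieves this. The resulting law
has $\av{1-\eta}=\alpha/(c+\alpha b)$.

\emph{(ii) $c\ge b$ and $\kappa=\epsilon\sigma$.} Here $p=1$. For small $t$ the
law $(x,y)=(1,1)+\zeta_t(\epsilon,\sigma)$ is admissible and has the required
moments. As $t\to0$, $\av\eta\to1/(1+\alpha)=\mathcal U$.

\emph{(iii) $c\ge b$ and $\kappa<\epsilon\sigma$.} Since $\kappa\ge\sigma^2\ge0$,
the second-moment matrix $N$ of $(1,x,y)$ is positive definite. For
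$x_0\in(0,1)$ put $\mathbf r=(1,x_0,0)^{\top}$ and
$q=1/(\mathbf r^{\top}N^{-1}\mathbf r)$. Then $N-q\,\mathbf r\mathbf r^{\top}$ is
positive semidefinite of rank two. Its principal minor in the variables $(1,y)$
gives $(1-q)b\ge1$, so $q<1$. After division by $1-q$, this matrix is the moment
matrix for the mean $\boldsymbol\mu=(1-qx_0,\,1)/(1-q)$ and a rank-one covariance
$\mathbf v\mathbf v^{\top}$. Moreover
\[
(1-q)^2v_1v_2=(1-q)c-1+qx_0>0,
\]
so both entries of $\mathbf v$ may be taken positive.

Put mass $q$ at $(x_0,0)$ and distribute the rest as
$\boldsymbol\mu+\zeta_t\mathbf v$. For small $t$ this law is admissible and has
moment matrix $N$. Let $t\to0$ and then $x_0\to0$. Then
$q\to\det N/(ab-c^2)=1-p$ and $\boldsymbol\mu\to(1,1)/p$. Since $\eta$ is bounded,
$\av{1-\eta}\to p\alpha/(1+\alpha)$.
\end{proof}

\subsection*{3.3 What the joint moments determine}

At fixed work $a=c=1$, and \eqref{eq:joint} reduces to \eqref{eq:old}. For
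uncorrelated work and dissipation it reads
\[
\frac1{1+\alpha+\epsilon^2}\;\le\;\av\eta\;\le\;1-\frac\alpha{1+\alpha(1+\sigma^2)} .
\]
Thus work fluctuations lower the floor, while dissipation fluctuations raise the
ceiling. If $W$ and $T_0S$ are independent exponential variables of equal mean,
then $\av R=\infty$ and the moments of $R$ give nothing, whereas \eqref{eq:joint}
gives $1/3\le\av\eta\le2/3$.

In case (i) the best machine is reversible on some runs, as in~\cite{Farih}.
Case (iii) has no counterpart at fixed work. There the best machine nearly
stalls on a fraction $1-p$ of its runs.

\section*{4. An uncertainty relation for weighted trajectories}

\subsection*{4.1 The statement}

From now on Assumption~\ref{as:net} holds. For a bounded function $f\ge0$ of the
trajectory, with $\av{f^2}>0$, define
\[
H(f)=\Big\langle f^2\ln\frac{f^2}{\av{f^2}}\Big\rangle\;\ge\;0 .
\]

\begin{proposition}[Weighted uncertainty relation]
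\label{prop:weighted}
For every such $f$, the quantity $\av{f^2\Sigma}+H(f)$ is non-negative and
\begin{equation}
\frac{\sqrt2}{\epsilon}\,\av f\;\le\;
\sqrt{\av{f^2\Sigma}+H(f)}+\sqrt{H(f)}+\sqrt{\tfrac{14}3\Var f}.
\label{eq:weighted}
\end{equation}
\end{proposition}

\noindent
For $f=1$ this is the finite-time relation $\epsilon^2\av\Sigma\ge2$
of~\cite{Horowitz}, with its sharp constant. In general $f$ may depend on the
whole trajectory and need have no symmetry under time reversal. The terms $H(f)$
and $\Var f$ are bounded in terms of $\sup f$ alone, so they become negligible
against the left-hand side as $\epsilon\to0$.

The proof passes through the quantity
\[
\Lambda=\sum_e s_e\tanh(s_e/2)\,n_e .
\]
It has the same mean as $\Sigma$ but is non-negative on every trajectory. We first
bound $\Lambda$ from below, trajectory by trajectory. We then show that $\Sigma$
rarely falls far below $\Lambda$.

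\subsection*{4.2 A pathwise bound}

Precision at the single time $\T$ does not directly control the individual steps
$d_e$. The first lemma obtains such control by adding a potential difference to
them.

\begin{lemma}[Averaged steps]
\label{lem:gauge}
There are steps $\tilde d_e=-\tilde d_{\bar e}$ for which the local drift
$v(i)=\sum_{e:\,e^-=i}k_e\tilde d_e$ and the sum of squares
$G=\sum_e\tilde d_e^{\,2}n_e$ satisfy
\begin{equation}
\T\sum_i\pi(i)v(i)=\av W,\qquad\quad
\T^2\Var_\pi v+\av G\;\le\;\Var W .
\label{eq:gauge}
\end{equation}
\end{lemma}

\begin{proof}
Let $g_t(i)$ be the mean work delivered in time $t$ from the initial state $i$.
Put
\[
\Delta_e(t)=d_e+g_t(e^+)-g_t(e^-),\qquad
\tilde d_e=\frac1\T\int_0^\T\Delta_e(t)\,\mathrm dt .
\]
Both are antisymmetric under $e\to\bar e$. The backward equation is
$\partial_tg_t(i)=\sum_{e:\,e^-=i}k_e\Delta_e(t)$, with $g_0=0$. Integrating it
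gives $\T v=g_\T$, which proves the first claim.

Let $W_t$ be the work delivered up to time $t$, and $i_t$ the state at that time.
The Doob martingale $W_t+g_{\T-t}(i_t)$ starts at $g_\T(i_0)$ and ends at $W$. It
is a compensated sum of jumps, and it jumps by $\Delta_e(\T-t)$ when $e$ is
traversed at time $t$. By stationarity such jumps occur at mean rate $j_e$. Hence
\[
\Var W=\Var_\pi g_\T+\sum_ej_e\int_0^\T\Delta_e(t)^2\,\mathrm dt
\;\ge\;\T^2\Var_\pi v+\T\sum_ej_e\tilde d_e^{\,2},
\]
by Jensen's inequality. The last term is $\av G$.
\end{proof}

\begin{lemma}[A time-symmetric substitute for the work]
\label{lem:A}
The variable $A=\sum_e\tanh(s_e/2)\,\tilde d_e\,n_e$ satisfies
$A^2\le G\Lambda/2$ on every trajectory, and
\[
\av A=\av W,\qquad \Var A\le\tfrac73\Var W .
\]
\end{lemma}

\begin{proof}
The pathwise inequality follows from Cauchy--Schwarz and
$\tanh^2(s/2)\le\frac12s\tanh(s/2)$.

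Put $\theta_e=j_e/(j_e+j_{\bar e})$, so that $\theta_e+\theta_{\bar e}=1$ and
$\theta_e-\theta_{\bar e}=\tanh(s_e/2)$. Let $\tau_i$ be the time spent in state
$i$. The trajectory read backwards is a stationary jump process with rates
$k_e^\dagger=j_{\bar e}/\pi(e^-)$. It has the same residence times and makes
$n_{\bar e}$ jumps along $e$. Define
\[
M=\sum_e\theta_e\tilde d_e\,(n_e-k_e\tau_{e^-}),\qquad
M^\dagger=\sum_e\theta_e\tilde d_e\,(n_{\bar e}-k_e^\dagger\tau_{e^-}).
\]
These are compensated jump sums for the forward and the backward process
respectively. Both therefore have mean zero, and
\[
\av{M^2}=\T\sum_ej_e\theta_e^2\tilde d_e^{\,2},\qquad
\av{M^{\dagger2}}=\T\sum_ej_{\bar e}\theta_e^2\tilde d_e^{\,2}.
\]
Since $\theta_e(k_e+k_e^\dagger)=k_e$ and $\tilde d$ is antisymmetric,
\begin{equation}
A=M+M^\dagger+\int_0^\T v(i_t)\,\mathrm dt .
\label{eq:LZ}
\end{equation}
With \eqref{eq:gauge} this gives $\av A=\av W$.

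The pair $\{e,\bar e\}$ contributes
$\T(j_e+j_{\bar e})\tilde d_e^{\,2}(\theta_e+\theta_{\bar e})^3$ to
$\av{M^2}+3\av{M^{\dagger2}}$. That sum therefore equals $\av G$. The integral in
\eqref{eq:LZ} has variance at most $\T^2\Var_\pi v$. The triangle inequality and
Cauchy--Schwarz give
\[
\Var A\le\Big(\sqrt{\av{M^2}}+\sqrt{\av{M^{\dagger2}}}+\T\sqrt{\Var_\pi v}\Big)^2
\le\big(1+\tfrac13+1\big)\big(\av G+\T^2\Var_\pi v\big),
\]
and \eqref{eq:gauge} completes the proof.
\end{proof}

\subsection*{4.3 From $\Lambda$ to the entropy production}

\begin{lemma}[Exponential comparison]
\label{lem:exp}
For $0\le\beta\le1$,
\[
\big\langle\exp[-\beta\Sigma+\beta(1-\beta)\Lambda]\big\rangle\le1 .
\]
\end{lemma}

\begin{proof}
The exponent is $\sum_e\psi_en_e$, with
$\psi_e=-\beta s_e+\beta(1-\beta)s_e\tanh(s_e/2)$. Put $\xi=|s_e|/2$ and
$\nu=|1-2\beta|$. Then
\[
\frac{j_e\exp\psi_e+j_{\bar e}\exp\psi_{\bar e}}{j_e+j_{\bar e}}
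=\frac{\cosh\nu\xi}{\cosh\xi}\,
\exp\Big(\frac{1-\nu^2}2\,\xi\tanh\xi\Big).
\]
This ratio is at most $1$, because the concavity of $\tanh$ on $[0,\infty)$ gives
\[
\ln\frac{\cosh\xi}{\cosh\nu\xi}=\int_\nu^1\xi\tanh(u\xi)\,\mathrm du
\ge\int_\nu^1u\,\xi\tanh\xi\,\mathrm du=\frac{1-\nu^2}2\,\xi\tanh\xi .
\]

By the Feynman--Kac formula, the average in the lemma is
$(1,\exp(\T Q)1)_\pi$. Here $(\cdot,\cdot)_\pi$ is the inner product of
$L^2(\pi)$ and
\[
(Qh)(i)=\sum_{e:\,e^-=i}k_e\big[\exp(\psi_e)\,h(e^+)-h(i)\big].
\]
Stationarity gives $\sum_ej_eh(e^-)^2=\sum_ej_eh(e^+)^2$. Hence, for real $h$,
\[
(h,Qh)_\pi=\sum_{\{e,\bar e\}}\Big[
\big(j_e\exp\psi_e+j_{\bar e}\exp\psi_{\bar e}\big)h(e^-)h(e^+)
-(j_e+j_{\bar e})\frac{h(e^-)^2+h(e^+)^2}2\Big]\le0 .
\]
So $\exp(\T Q)$ is a contraction of $L^2(\pi)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weighted}]
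Write $P=\av{f^2\Lambda}$ and $H=H(f)$. Lemmas~\ref{lem:gauge} and~\ref{lem:A},
with Cauchy--Schwarz, give
\[
\av f\av W-\sqrt{\tfrac73\Var W\,\Var f}\;\le\;\av{fA}
\;\le\;\big\langle f\sqrt{G\Lambda/2}\,\big\rangle
\;\le\;\sqrt{\tfrac12P\Var W}.
\]
Dividing by $\sqrt{\Var W/2}$,
\begin{equation}
\frac{\sqrt2}\epsilon\av f\le\sqrt P+\sqrt{\tfrac{14}3\Var f}.
\label{eq:half}
\end{equation}

Suppose $\av{\exp Z}\le1$. Jensen's inequality under the probability density
$f^2/\av{f^2}$, applied to $Z-\ln(f^2/\av{f^2})$, gives $\av{f^2Z}\le H$. Taking
for $Z$ the exponent in Lemma~\ref{lem:exp},
\[
\av{f^2\Sigma}\ge(1-\beta)P-H/\beta,\qquad0<\beta\le1 .
\]
The choice $\beta=1$ shows that $\av{f^2\Sigma}+H\ge0$. If $P>H$, letting
$\beta\to\sqrt{H/P}$ gives $\av{f^2\Sigma}+H\ge(\sqrt P-\sqrt H)^2$. Therefore
$\sqrt P\le\sqrt{\av{f^2\Sigma}+H}+\sqrt H$, and this is trivially true when
$P\le H$. Substituting into \eqref{eq:half} gives \eqref{eq:weighted}.
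\end{proof}

\subsection*{4.4 Typical trajectories pay for precision}

\begin{corollary}[Uncertainty relation for quantiles]
\label{cor:quantile}
If $\Sigma_0\ge0$ and $\Pr[\Sigma\le\Sigma_0]\ge q>0$, then
\begin{equation}
\sqrt{\Sigma_0}\;\ge\;\frac{\sqrt{2q}}{\epsilon}
-2\sqrt{\ln(1/q)}-\sqrt{\tfrac{14}3(1-q)} .
\label{eq:quantile}
\end{equation}
\end{corollary}

\begin{proof}
The right-hand side increases with $q$, so we may take
$q=\Pr[\Sigma\le\Sigma_0]$. Let $f$ be the indicator of this event. Then
$\av f=q$, $\Var f=q(1-q)$, $H(f)=q\ln(1/q)$ and $\av{f^2\Sigma}\le q\Sigma_0$.
Insert these in \eqref{eq:weighted}, divide by $\sqrt q$, and use the
subadditivity of the square root.
\end{proof}

\noindent
In particular, the median of $\Sigma$ is at least $(1-O(\epsilon))/\epsilon^2$.
The corollary applies to any current, whether or not it represents work.

\section*{5. The precision--efficiency frontier}

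\subsection*{5.1 A ceiling from the work statistics alone}

We now take the efficiency itself as the weight. For $\epsilon\le1$ define
\begin{equation}
L=\sqrt{1+\ln\frac1{\max(\eta_0,\epsilon^2)}},\qquad
C=\frac12+(1-\eta_0)\Big(L+\sqrt{\tfrac73}\Big),\qquad
\delta=C^2\epsilon^2 .
\label{eq:C}
\end{equation}

\begin{proposition}[Ceiling on the mean efficiency]
\label{prop:ceiling}
Every machine satisfying Assumption~\ref{as:net} with $\epsilon\le1$ obeys
\begin{equation}
\av\eta\;\le\;\Psi(\epsilon^2,\gamma)=
\begin{cases}\dfrac{\eta_0^2}{\eta_0-\delta},&\eta_0\ge2\delta,\\[2ex]
4\delta,&\eta_0\le2\delta.\end{cases}
\label{eq:ceiling}
\end{equation}
In particular, $\av\eta\le\eta_0+4C^2\epsilon^2$.
\end{proposition}

\begin{proof}
Write $m=\av\eta$ and $\omega=\sqrt{\Var\eta}$. Both branches satisfy
$\max(\eta_0,4\delta)\le\Psi\le\eta_0+4\delta$, and $4\delta\ge\epsilon^2$. We may
therefore assume that $m>\max(\eta_0,\epsilon^2)$.

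\emph{The dissipation term.} By \eqref{eq:eta},
$T_0S\,\eta^2\le W\eta(1-\eta)$ on every trajectory. Equality holds when $S>0$,
and the right-hand side vanishes when $S\le0$. That side is never negative, so
\[
\frac{\epsilon^2}2\av{\eta^2\Sigma}\le\lambda B,\qquad
B=\frac{\av{W\eta(1-\eta)}}{\av W}\ge0 .
\]
The function $\eta(1-\eta)$ is $1$-Lipschitz on $[0,1]$, so its standard deviation
is at most $\omega$. Bounding its covariance with $W$ by Cauchy--Schwarz gives
\begin{equation}
B\le m(1-m)-\omega^2+\epsilon\omega .
\label{eq:B}
\end{equation}

\emph{The entropy term.} Let $\phi(u)=u^2\ln u^2-u^2+1$, which is non-negative.
Direct expansion shows that
\[
H(\eta)=m^2\av{\phi(\eta/m)}-m^2\phi\big(\sqrt{\av{\eta^2}}/m\big)
\le m^2\av{\phi(\eta/m)} .
\]
We have $\phi(1)=\phi'(1)=0$, and $\phi''(u)=4+4\ln u\le4L^2$ on $(0,1/m]$. Thus
$\phi(u)\le2L^2(u-1)^2$ on $[0,1/m]$, and $H(\eta)\le2L^2\omega^2$.

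\emph{Combining the two.} Put $K=L+\sqrt{7/3}$. Take $f=\eta$ in
\eqref{eq:weighted} and multiply by $\epsilon/\sqrt2$ to obtain
\[
m-\epsilon K\omega\le\sqrt{\lambda B+\epsilon^2L^2\omega^2}.
\]
It follows that $m^2-2\epsilon Km\omega\le\lambda B$. If $m\ge\epsilon K\omega$,
this comes from squaring and using $K\ge L$. Otherwise its left-hand side is
negative. Insert \eqref{eq:B}, divide by $(1+\lambda)m$, and use $\eta_0/m\le1$ in
the term linear in $\omega$. The result is
\begin{equation}
m\;\le\;\eta_0+2\sqrt\delta\,\omega-\frac{\eta_0}m\,\omega^2 .
\label{eq:key}
\end{equation}

The right-hand side is largest at $\omega_*=m\sqrt\delta/\eta_0$. Hence
$m\le\eta_0+m\delta/\eta_0$, which gives the first branch.

For the second branch, suppose that $\eta_0\le2\delta$ and $m>4\delta$. Then
$\omega_*>\sqrt m$, while $\omega\le\sqrt m$ because $0\le\eta\le1$. The
right-hand side of \eqref{eq:key} is thus at most its value at $\omega=\sqrt m$.
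That value is $2\sqrt{\delta m}<m$, a contradiction.
\end{proof}

\noindent
At $\eta_0=1/2$ and $\epsilon^2\le1/2$, \eqref{eq:C} gives $C^2<3.67$. Hence
$\Psi<0.540$ at $\epsilon^2=10^{-2}$ and $\Psi<0.504$ at $\epsilon^2=10^{-3}$. The
ceiling \eqref{eq:oldfrontier} does not improve with precision at fixed $\eta_0$
and $\varsigma^2$. For any $\varsigma^2>0$ it therefore lies above $\Psi$ once
$\epsilon$ is small enough.

\subsection*{5.2 The efficiency laws of precise machines}

In the precise limit we can describe the whole distribution of $\eta$.

\begin{proposition}[Attainable laws]
\label{prop:laws}
Fix $\lambda\in(0,\infty)$ and a probability law $\mu$ on $[0,1]$. There is a
sequence of machines satisfying Assumption~\ref{as:net}, with
$\epsilon^2/\gamma=\lambda$ and $\epsilon\to0$, whose efficiency laws converge
weakly to $\mu$, if and only if
\begin{equation}
\int\frac{\eta}{1-\eta}\,\mu(\mathrm d\eta)\;\le\;\lambda .
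\label{eq:laws}
\end{equation}
\end{proposition}

\begin{proof}[Proof of necessity]
For $N>0$ let $f=\min\{\eta/(1-\eta),N\}$, with $f=N$ at $\eta=1$. This is a
continuous function of $\eta$. By \eqref{eq:eta}, $T_0Sf^2\le W_+f$ on every
trajectory. Since $W_+\le\av W+|W-\av W|$,
\[
\frac{\epsilon^2}2\av{f^2\Sigma}\le\lambda\big(\av f+N\epsilon\big).
\]
Both $H(f)$ and $\Var f$ are at most $N^2$. Multiply \eqref{eq:weighted} by
$\epsilon/\sqrt2$ and let $\epsilon\to0$. With $F=\int f\,\mathrm d\mu$ this gives
$F\le\sqrt{\lambda F}$, so $F\le\lambda$. Monotone convergence as $N\to\infty$
gives \eqref{eq:laws}. Sufficiency is proved in Section~7.2.
\end{proof}

\noindent
Since $\eta/(1-\eta)=1/R$, condition \eqref{eq:laws} says that the \emph{harmonic}
mean of $R$ is at least $1/\lambda$. The derivation of \eqref{eq:oldfrontier} uses
only the weaker statement about its arithmetic mean.

The function $\eta/(1-\eta)$ is increasing and strictly convex. So
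\eqref{eq:laws} implies $\int\eta\,\mathrm d\mu\le\eta_0$, with equality only for
the point mass at $\eta_0$. The best precise machine thus has an efficiency that
does not fluctuate. The intermittently reversible law that saturates
\eqref{eq:oldfrontier} has an atom at $\eta=1$, and no sequence of precise
networks can approach it.

\section*{6. Relation to existing results}

\subsection*{6.1 Bounds on efficiency}

The closest work is~\cite{Farih}, from which we take the problem and the figure of
merit. Propositions~\ref{prop:joint} and~\ref{prop:sharp} contain its two-moment
interval as a special case. They belong to the classical theory of moment
problems~\cite{Karlin}, and the first branch of each bound is an elementary use of
Cauchy--Schwarz. Our contribution there is the second branch, together with the
proof that the two branches give the exact range for every covariance matrix.

Pietzonka, Barato and Seifert~\cite{PBS} bound $\av W/\av{W+T_0S}$ by $\eta_0$.
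For one fixed irreducible network as $\T\to\infty$, the law of large numbers
transfers their bound to $\av\eta$. Proposition~\ref{prop:ceiling} does not rely
on such self-averaging. It is uniform over networks, including those whose
dissipation varies by orders of magnitude between runs. A later paper of
Farih~\cite{Farih2} treats a different quantity, bounding $\Var\eta$ from below
when the rates are known.

\subsection*{6.2 Uncertainty relations}

The relations of~\cite{Barato,Gingrich,Horowitz}, and refinements such
as~\cite{Dechant,Shiraishi,VanVu}, constrain a mean dissipation. The detailed
fluctuation theorem, which underlies the relations of~\cite{Hasegawa,Timpanaro},
does carry information about the distribution. It gives
$\av W=\av{W\tanh(\Sigma/2)}$, and hence
$\av{\cosh^{-2}(\Sigma/2)}\le\epsilon^2/(1+\epsilon^2)$. This forces the typical
entropy production only up to order $\ln(1/\epsilon^2)$, whereas
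Corollary~\ref{cor:quantile} reaches order $1/\epsilon^2$. The concentration
inequalities of Bebon and Godec~\cite{Bebon} bound the tails of currents using a
spectral gap, which is not needed here.

\subsection*{6.3 Provenance of the method}

Several ingredients of Section~4 are known. The Doob-martingale variance identity
in Lemma~\ref{lem:gauge} is standard, and is developed for thermodynamic
observables by Van Vu, Vo, Bao and Saito~\cite{VanVu}. Equation~\eqref{eq:LZ} is a
forward--backward martingale decomposition in the manner of Lyons and
Zheng~\cite{Lyons}. The edge weights $\tanh(s_e/2)$ appear, at the level of
averages, in the pseudo-entropy production of Shiraishi~\cite{Shiraishi}.

For diffusions, Pigolotti \emph{et al.}~\cite{Pigolotti} showed that $\Sigma$ is a
drifted Brownian motion in a random ``entropic time''. Our $\Lambda$ plays the
role of that time, and Lemma~\ref{lem:exp} is a jump-process counterpart of the
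associated exponential martingale. The step $\av{f^2Z}\le H$ is the
Donsker--Varadhan entropy inequality. What we add is the time averaging in
Lemma~\ref{lem:gauge}, the pathwise bound it makes possible, and the resulting
relation \eqref{eq:weighted} with its consequences.

\section*{7. A worked machine: a motor with frozen modes}

\subsection*{7.1 The model and its exact moments}

A motor is in one of finitely many modes, and mode $i$ has probability $q_i$. Each
mode is a uniform three-state ring with forward and backward rates $k_i^\pm$ and
work $d_i$ per forward step. All rings have the same affinity
$s=\ln(k_i^+/k_i^-)>0$ per step. We keep the modes disconnected. Joining them by
slow transitions that carry no work and no net flux would make the network
irreducible, and would change the quantities below arbitrarily little.

Given $w_i>0$ and $\lambda_i>0$, choose
\[
d_i=2k_BT_0\lambda_i\tanh(s/2),\qquad (k_i^+-k_i^-)\T=w_i/d_i .
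\]
In mode $i$ the net number of steps $n$ is a difference of independent Poisson
variables. It has mean $w_i/d_i$ and variance $(w_i/d_i)\coth(s/2)$. The work
$W=d_in$ therefore has conditional mean $w_i$ and conditional variance
$2k_BT_0\lambda_iw_i$. Hence, for every $s$,
\begin{equation}
\av W=\sum_iq_iw_i,\qquad
\epsilon^2=\sum_iq_i\frac{w_i^2}{\av W^2}-1
+\gamma\sum_iq_i\lambda_i\frac{w_i}{\av W}.
\label{eq:modes}
\end{equation}
The entropy production is $\Sigma=sn$. As $s\to0$ we have $\Pr[n=0]\to0$, and for
$n\ne0$
\begin{equation}
\eta\;\ge\;\frac W{W+T_0S}=\frac{d_i}{d_i+k_BT_0s}
\;\longrightarrow\;\frac{\lambda_i}{1+\lambda_i}.
\label{eq:ratio}
\end{equation}
The inequality is an equality when $n>0$. The lower bounds below use only the
plain ratio in \eqref{eq:ratio}, so they owe nothing to the convention for $S\le0$.

\subsection*{7.2 Every admissible law occurs}

\begin{proof}[Proof of sufficiency in Proposition~\ref{prop:laws}]
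Suppose first that $\mu$ has finitely many atoms, of mass $q_i$ at
$\lambda_i/(1+\lambda_i)$, with $\lambda_i>0$ and $\sum_iq_i\lambda_i=\lambda$.
Take all the $w_i$ equal. Then \eqref{eq:modes} gives $\epsilon^2=\gamma\lambda$.
Let $\av W\to\infty$ and $s\to0$. Chebyshev's inequality gives $\Pr[n\le0]\to0$,
so by \eqref{eq:ratio} the law of $\eta$ tends to $\mu$.

A general $\mu$ obeying \eqref{eq:laws} corresponds to a law of $\eta/(1-\eta)$ on
$[0,\infty)$ with mean at most $\lambda$. This is a weak limit of finitely
supported laws on $(0,\infty)$ with mean below $\lambda$. A distant atom of
arbitrarily small mass raises the mean to exactly $\lambda$. A diagonal sequence
completes the proof.
\end{proof}

\noindent
The same model shows that the leading term in \eqref{eq:quantile} is sharp. Take
two modes with equal $w_i$, with $q_1$ just above $q$, and with $\lambda_2\to0$.
Then $\lambda_1\to\lambda/q_1$, and in the limit just described
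$\epsilon^2\Sigma$ concentrates at $2q_1$ in the first mode.

\subsection*{7.3 How sharp is the ceiling?}

Let $\mathcal F(\epsilon^2,\gamma)$ be the supremum of $\av\eta$ over all machines
satisfying Assumption~\ref{as:net} with the given $\epsilon^2$ and $\gamma$.

\begin{proposition}[Attainable efficiencies]
\label{prop:lower}
For all $\epsilon,\gamma>0$,
\begin{equation}
\mathcal F(\epsilon^2,\gamma)\;\ge\;
\max_{0\le u\le\epsilon^2}\Big[1-\frac{\gamma}{(1+u)(\gamma+\epsilon^2-u)}\Big]
\;\ge\;\max\Big\{\eta_0,\frac{\epsilon^2}{1+\epsilon^2}\Big\}.
\label{eq:lower}
\end{equation}
Moreover, $\liminf\av\eta\ge\eta_0$ can be achieved while the relative variance of
$R$, taken over runs with $W\neq0$, tends to any prescribed $\varsigma^2\ge0$.
\end{proposition}

\begin{proof}
For $0<u<\epsilon^2$ take two modes with $q_1=1/(1+u)$. Let $w_2\to0$ and
$\lambda_2\to\infty$ with $\lambda_2w_2\to0$. Choose $w_1$ and $\lambda_1$ so that
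\eqref{eq:modes} gives the prescribed $\av W$ and $\epsilon^2$. Then
$w_1\to(1+u)\av W$ and $\lambda_1\to(\epsilon^2-u)/\gamma$. Taking $s\to0$ first,
\eqref{eq:ratio} gives $\mathcal F\ge1-q_1/(1+\lambda_1)$ in the limit. This is
the bracket in \eqref{eq:lower}. The endpoints $u=0$ and $u=\epsilon^2$ follow by
continuity, and they give the second inequality.

For the last claim take $w_1=w_2$ and
$\lambda_2=\lambda_1/(1+\varsigma/\sqrt{q_2})$, with
$q_1\lambda_1+q_2\lambda_2=\lambda$. As $s\to0$, $R\to1/\lambda_i$ in mode $i$,
and its relative variance tends to $q_1\varsigma^2/(1+\varsigma\sqrt{q_2})^2$. Now
let $q_2\to0$, so that $\lambda_1\to\lambda$.
\end{proof}

\noindent
Propositions~\ref{prop:ceiling} and~\ref{prop:lower} together give
\begin{equation}
\eta_0\;\le\;\mathcal F(\epsilon^2,\gamma)\;\le\;\eta_0+4C^2\epsilon^2 .
\label{eq:frontier}
\end{equation}
For precise machines this answers the question of~\cite{Farih}, Section~10.4. The
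attainable maximum tends to $\eta_0$ whatever the value of $\varsigma^2$, so the
whole second term of \eqref{eq:oldfrontier} is slack in that limit.

Some correction to $\eta_0$ is nevertheless necessary. The bracket in
\eqref{eq:lower} is increasing at $u=0$ whenever $\gamma+\epsilon^2>1$. Small or
noisy machines can therefore exceed $\eta_0$, as Ref.~\cite{Farih} warned. Letting
$\gamma\to\infty$ in \eqref{eq:lower} and using \eqref{eq:C}, we find for small
$\epsilon$ that
\[
\frac{\epsilon^2}{1+\epsilon^2}\;\le\;\sup_\gamma\,(\mathcal F-\eta_0)
\;=\;O\big(\epsilon^2\ln(1/\epsilon)\big).
\]
As a bound uniform in $\gamma$, the correction in \eqref{eq:frontier} thus has the
optimal order up to a logarithm.

\section*{8. Discussion}

\subsection*{8.1 What could be measured}

The interval \eqref{eq:joint} needs two means, two variances and one covariance.
The ceiling \eqref{eq:ceiling} needs only $T_0$ and the mean and variance of the
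work. For a motor under constant load, these come from the displacement record.

An assay usually obtains $T_0S$ as the fuel free energy consumed minus the work.
This differs from $k_BT_0\Sigma$ by the change $Y$ of a state function, which has
mean zero in the steady state. The ceiling survives this change. Suppose that
$T_0S=k_BT_0\Sigma+Y$ with $\av Y=0$, and put $\chi=\sqrt{\Var Y/\Var W}$. Since
$\eta^2$ is a $2$-Lipschitz function of $\eta$ on $[0,1]$, we have
$|\av{\eta^2Y}|\le2\chi\epsilon\omega\av W$. In the proof of
Proposition~\ref{prop:ceiling}, $B$ is then replaced by $B+2\chi\epsilon\omega$.
Hence \eqref{eq:ceiling} holds with $C+\chi$ in place of $C$.

\subsection*{8.2 Limitations}

\emph{Dynamics.} Sections~4 and~5 are proved for finite, time-homogeneous jump
networks in a steady state. Diffusions and periodic driving, which
Ref.~\cite{Farih} also admits, are not treated.

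\emph{Accounting.} The entropy charged to the machine must be the total entropy
production, up to a term of the kind just described. Knowing only that $\av S$ is
some fraction of $k_B\av\Sigma$ is not enough for our argument.

\emph{Constants.} We do not claim that $C$ is optimal. The ceiling is informative
only for small $\epsilon^2$. When $\varsigma^2$ is itself of order $\epsilon^2$,
the expression \eqref{eq:oldfrontier} can be numerically smaller than $\Psi$,
although it still requires its sign and covariance hypotheses.

\subsection*{8.3 Outlook}

The exact value of $\mathcal F$ at finite $\epsilon$ remains open. In particular,
we do not know whether the logarithm in $C^2$ is needed, nor whether the excess
$\mathcal F-\eta_0$ is really of order $\epsilon^2$ when $\eta_0$ is held fixed.

\section*{Statements and Declarations}

\subsection*{Data and code availability}
No data, simulations or code were used. The numbers quoted are evaluations of
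\eqref{eq:oldfrontier}, \eqref{eq:joint}, \eqref{eq:C} and \eqref{eq:ceiling}.

\begin{thebibliography}{99}
\bibitem{Seifert} U.~Seifert, Stochastic thermodynamics, fluctuation theorems and
molecular machines, Rep. Prog. Phys. \textbf{75}, 126001 (2012).
\bibitem{Verley} G.~Verley, M.~Esposito, T.~Willaert and C.~Van den Broeck, The
unlikely Carnot efficiency, Nat. Commun. \textbf{5}, 4721 (2014).
\bibitem{Polettini} M.~Polettini, G.~Verley and M.~Esposito, Efficiency statistics
at all times: Carnot limit at finite power, Phys. Rev. Lett. \textbf{114}, 050601
(2015).
\bibitem{Farih} B.~Farih, Sharp bounds on the mean efficiency of a fluctuating
machine, arXiv:2609.15443 (2026).
\bibitem{Barato} A.~C. Barato and U.~Seifert, Thermodynamic uncertainty relation
for biomolecular processes, Phys. Rev. Lett. \textbf{114}, 158101 (2015).
\bibitem{Gingrich} T.~R. Gingrich, J.~M. Horowitz, N.~Perunov and J.~L. England,
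Dissipation bounds all steady-state current fluctuations, Phys. Rev. Lett.
\textbf{116}, 120601 (2016).
\bibitem{Horowitz} J.~M. Horowitz and T.~R. Gingrich, Proof of the finite-time
thermodynamic uncertainty relation for steady-state currents, Phys. Rev. E
\textbf{96}, 020103(R) (2017).
\bibitem{PBS} P.~Pietzonka, A.~C. Barato and U.~Seifert, Universal bound on the
efficiency of molecular motors, J. Stat. Mech. (2016) 124004.
\bibitem{Farih2} B.~Farih, Blind directions of linear response and the limits of
finite-perturbation bounds on efficiency fluctuations, arXiv:2609.37940 (2026).
\bibitem{Karlin} S.~Karlin and W.~J. Studden, \emph{Tchebycheff Systems: With
Applications in Analysis and Statistics} (Interscience, New York, 1966).
\bibitem{Dechant} A.~Dechant and S.-i.~Sasa, Improving thermodynamic bounds using
correlations, Phys. Rev. X \textbf{11}, 041061 (2021).
\bibitem{Shiraishi} N.~Shiraishi, Optimal thermodynamic uncertainty relation in
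Markov jump processes, J. Stat. Phys. \textbf{185}, 19 (2021).
\bibitem{VanVu} T.~Van Vu, V.~T. Vo, R.~Bao and K.~Saito, Exact finite-time
fluctuation-response relations for Markov processes: A martingale framework,
arXiv:2611.26267 (2026).
\bibitem{Hasegawa} Y.~Hasegawa and T.~Van Vu, Fluctuation theorem uncertainty
relation, Phys. Rev. Lett. \textbf{123}, 110602 (2019).
\bibitem{Timpanaro} A.~M. Timpanaro, G.~Guarnieri, J.~Goold and G.~T. Landi,
Thermodynamic uncertainty relations from exchange fluctuation theorems, Phys. Rev.
Lett. \textbf{123}, 090604 (2019).
\bibitem{Bebon} R.~Bebon and A.~Godec, Thermodynamic concentration inequalities:
Controlling uncertainty in finite-time and small-sample thermodynamic inference,
arXiv:2609.04162 (2026).
\bibitem{Lyons} T.~J. Lyons and W.~Zheng, A crossing estimate for the canonical
process on a Dirichlet space and a tightness result, Ast\'erisque
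\textbf{157--158}, 249 (1988).
\bibitem{Pigolotti} S.~Pigolotti, I.~Neri, \'E.~Rold\'an and F.~J\"ulicher, Generic
properties of stochastic entropy production, Phys. Rev. Lett. \textbf{119}, 140604
(2017).
\end{thebibliography}

\end{document}
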